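# Abelian varieties with large cyclic 2-torsion field: endomorphisms and monodromy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p=2g+1$ be prime and let $A/\mathbb Q$ be an abelian variety of dimension $g\ge2$ whose 2-torsion field has degree $p$. Goodman proved that $\operatorname{End}^0(A)$ is a proper subfield of $\mathbb Q(\zeta_p)$, with possible exceptions in six dimensions. We show that there are no exceptions, that this subfield is totally real, and that all endomorphisms are defined over $\mathbb Q$. We also determine the connected $\ell$-adic monodromy groups, which gives the Mumford–Tate conjecture for $A$ and the Hodge and Tate conjectures for its powers. Over imaginary quadratic fields exactly one of Goodman's exceptional cases occurs. These results follow from a theorem valid over every number field and for arbitrary Galois groups of the 2-torsion.

## 1. Introduction

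Let $A$ be an abelian variety of dimension $g$ over a number field $K\subset\mathbb C$. Throughout,

- $D=\operatorname{End}(A_{\bar K})\otimes\mathbb Q$, and $F$ is its centre;
- $L/K$ is the smallest extension over which all endomorphisms are defined;
- $M=K(A[2])$;
- $G_\ell$ is the identity component of the Zariski closure of the Galois image in $\operatorname{GL}(V_\ell A)$.

The Mumford–Tate conjecture asserts that $G_\ell=\operatorname{MT}(A)_{\mathbb Q_\ell}$ for all $\ell$.

Suppose $D=F$ is a totally real field. Let $\operatorname{GSp}_F$ be the $\mathbb Q$-group of $F$-linear automorphisms of $H_1(A(\mathbb C),\mathbb Q)$ preserving a polarisation up to a scalar in $\mathbb G_m$. We say that $A$ has *maximal monodromy* if $G_\ell=(\operatorname{GSp}_F)_{\mathbb Q_\ell}$ for all $\ell$. This implies the Mumford–Tate conjecture for $A$. By [Mu], it also implies that the Hodge and Tate classes on all powers of $A_{\bar K}$ are generated by divisor classes. So the Hodge and Tate conjectures hold for these powers.

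### Previous results

The best result known to us is the following.

**Theorem (Goodman [G2, Theorem 1.1]).** *Let $g\ge2$, let $p=2g+1$ be prime, and suppose $[M:K]=p$. Assume $K=\mathbb Q$, or $K$ is imaginary quadratic with $p\nmid\#\mathrm{Cl}(K)$. Then either $D$ is a proper subfield of $\mathbb Q(\zeta_p)$, or $p\in\{7,11,19,43,67,163\}$ and $A_{\bar K}$ is isogenous to a power of an elliptic curve with CM by $\mathbb Q(\sqrt{-p})$.*

Over a general $K$, if an inertia group acts with order divisible by $p=2g+1$, Goodman shows that $D$ is a subfield of $\mathbb Q(\zeta_p)$ or $A_{\bar K}$ is isogenous to a power of a variety with CM by such a subfield [G2, §2]. This builds on [G1]. Silverberg [Si] proved $L\subseteq K(A[N])$ for $N\ge3$. The inclusion $L\subseteq M$ fails in general. It is proved in [G2, Theorem 1.2] when $D$ is a Galois number field, not wildly ramified at $2$, in which $\operatorname{End}(A_{\bar K})$ is 2-maximal.

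Maximal monodromy is known in several situations, including these:

- $D=\mathbb Q$ and $2g$ is neither a $j$-th power nor $\binom{2j}{j}$ for an odd $j>1$ (Pink [Pi]);
- $D=F$ is totally real and $g/[F:\mathbb Q]$ is odd (Banaszak–Gajda–Krasoń [BGK]) or equal to $2$ (see [Lo, §2.4]);
- $D=\mathbb Q$ and some semistable fibre has toric rank one (Hall [Ha]);
- hyperelliptic Jacobians with very large Galois group (Zarhin [Za]).

Further cases of the Mumford–Tate conjecture are in [Va].

### New results

**Theorem A.** *Let $g\ge2$, let $p=2g+1$ be prime, and suppose $[M:K]=p$. Assume that*
$$p\nmid \#\mathrm{Cl}(K)\prod_{v\mid2}(Nv-1).\tag{1}$$

1. *If $K\cap\mathbb Q(\zeta_p)$ is totally real, then $L=K$, the algebra $D$ is a subfield of $\mathbb Q(\zeta_p+\zeta_p^{-1})$, and $A$ has maximal monodromy.*
2. *If $K=\mathbb Q(\sqrt{-p})$ with $p\equiv3\pmod4$, then either $L=K$ and $D$ is a proper subfield of $\mathbb Q(\zeta_p)$, or $p=7$ and $D\cong\operatorname{Mat}_3(\mathbb Q(\sqrt{-7}))$. The latter case occurs, and every cyclic extension of $\mathbb Q(\sqrt{-7})$ of degree $7$ arises as $M$.*
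3. *For every $K$ satisfying (1), the Mumford–Tate conjecture holds for $A$.*

If $[K:\mathbb Q]\le2$ then $Nv-1\in\{1,3\}$, so parts 1 and 2 cover all fields in Goodman's theorem. In particular, over $\mathbb Q$ the variety $A$ is always absolutely simple and never has CM. For any fixed $K$, part 1 applies to all but finitely many $p$. The monodromy assertion includes cases outside the numerical criteria above, such as $p=17$ with $D=\mathbb Q(\sqrt{17})$, and $p=3433=\binom{14}{7}+1$ with $D=\mathbb Q$.

The next theorem allows any $K$ and any $\operatorname{Gal}(M/K)$, and $2g+1$ need not be prime. Let $S$ be the set of odd primes $p$ for which some inertia subgroup of $\operatorname{Gal}(M/K)$, at a finite place not above $2$, contains an element of order $p$ fixing no nonzero point of $A[2]$. For $p=2g+1$ the fixed-point condition is automatic (Lemma 4.1).

**Theorem B.** *Suppose $S\neq\emptyset$, and put $n=\prod_{p\in S}p$ and $e=\operatorname{lcm}_{p\in S}(p-1)$. Then $k=2g/e$ is an integer.*

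*Assume that $k=1$, or that $k$ is odd and $A$ is absolutely simple. Then $L\subseteq M$, and $F$ is a field whose degree over $F\cap\mathbb Q(\zeta_n)$ divides $k$. Moreover, one of the following holds.*

- *(a) $D=F$ is totally real and $A$ has maximal monodromy.*
- *(b) $n=p$ is prime, $F$ is a CM field, and $M\cap\mathbb Q(\zeta_p)$ is not totally real. If $k=1$, then $D=F$ or $D\cong\operatorname{Mat}_m(F)$ with $m=[\mathbb Q(\zeta_p):F]$, and the Mumford–Tate conjecture holds for $A$.*

For $k=1$ this leaves finitely many algebras in each dimension. For $n=p=2g+1$, every algebra in the list occurs over some number field (Proposition 6.1).

The monodromy assertions come from a criterion with no ramification hypothesis.

**Theorem C.** *Let $\ell\ne p$ be primes with $p$ odd, and let $f$ be the order of $\ell$ modulo $p$. Suppose $\operatorname{Gal}(K(A[\ell])/K)$ contains an element of order $p$ fixing no nonzero point of $A[\ell]$, so that $f\mid2g$.*

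1. *If $2g/f$ is odd and $D$ is a totally real field, then $A$ has maximal monodromy.*
2. *If $f=2g$, then the Mumford–Tate conjecture holds for $A$.*

When $f=2g$ the fixed-point condition is again automatic. So the Mumford–Tate conjecture holds whenever $[K(A[\ell]):K]$ is divisible by a primitive prime divisor of $\ell^{2g}-1$. For example, it holds for the Jacobian of $y^2=P(x)$ whenever $P\in K[x]$ is irreducible of prime degree $p$ and $2$ is a primitive root modulo $p$.

We do not determine which subfields of $\mathbb Q(\zeta_p+\zeta_p^{-1})$ occur over $\mathbb Q$ itself. The class number condition in Theorem A(1) cannot be dropped, by an example in [G2, §2].

The idea of moving an inertia element to an auxiliary prime $\ell$ is Goodman's. The use of minuscule weights and of Galois actions on maximal tori goes back to Serre and Pink, and the passage from simple factors to their product goes back to Ribet.

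## 2. Preliminaries

Write $\Gamma_K=\operatorname{Gal}(\bar K/K)$ and $V_\ell=V_\ell A$, and let $\rho_\ell$ be the representation of $\Gamma_K$ on $V_\ell$. The Galois action on $D\subset\operatorname{End}(V_\ell)$ is conjugation through $\rho_\ell$. For a homomorphism $\sigma:F\to\bar{\mathbb Q}_\ell$, let $V_\sigma$ be the corresponding eigenspace in $V_\ell\otimes\bar{\mathbb Q}_\ell$. If $F$ is a field, it is totally real or CM, and $V_\ell$ is free over $F\otimes\mathbb Q_\ell$.

We use the following results, which are collected in [Lo, §2].

- **(F1)** $G_\ell$ is reductive with commutant $D\otimes\mathbb Q_\ell$ (Faltings). It contains the scalars (Bogomolov).
- **(F2)** The simple factors of $\operatorname{Lie}(G_\ell)\otimes\bar{\mathbb Q}_\ell$ are classical. On each irreducible constituent of $V_\ell\otimes\bar{\mathbb Q}_\ell$, each of them acts trivially or with minuscule highest weight [Pi, Corollary 5.11].
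- **(F3)** $G_\ell\subseteq\operatorname{MT}(A)_{\mathbb Q_\ell}$ (Borovoi, Deligne, Piatetski-Shapiro), and the two groups have the same connected centre [Va, Theorem 1.3.1]. In particular they are equal if $A$ has CM.
- **(F4)** Equality in (F3) for one $\ell$ implies equality for all $\ell$ [LP, Theorem 4.3].

Call a linear automorphism $t$ of prime order $p$ *free* if $1$ is not an eigenvalue. We will use this observation twice:

> $(*)$ If a free $t$ permutes the nonzero summands of a direct sum decomposition, then it stabilises each summand.

Indeed, if $x\ne0$ lay in a summand moved by $t$, then $\sum_{i=0}^{p-1}t^ix$ would be a nonzero fixed vector.

**Lemma 2.1.** *Let $t\in\rho_\ell(\Gamma_K)$ be free of order $p$.*

1. *For every Galois extension $K'/K$, including $\bar K/K$, the element $t$ commutes with the centre of $\operatorname{End}^0_{K'}(A)$.*
2. *Suppose $t$ has $2g$ distinct eigenvalues, $F$ is a field, and $D\ne F$. Then $D^\times$ contains an element of order $p$ commuting with $t$.*

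*Proof.* (1) Apply $(*)$ to the eigenspaces of the centre on $V_\ell\otimes\bar{\mathbb Q}_\ell$.

(2) The commutant of $t$ is commutative, so $t$ acts nontrivially on $D$. By (1) and Skolem–Noether, it acts as conjugation by some $u\in D^\times\setminus F$. Then $t$ commutes with $u$, and $u^p=c\in F^\times$. Write $[D:F]=m^2$. Taking reduced norms shows that $c^m$ is a $p$-th power in $F$. Since $m\le2g<p$, so is $c$. Rescale $u$ so that $u^p=1$. ∎

## 3. Monodromy

**Proposition 3.1.** *Let $W$ be a vector space of dimension $r\ge2$ over a field $E$ of characteristic $0$. Let $\mathfrak s\subseteq\mathfrak{sl}(W)$ be a semisimple Lie algebra such that $W_{\bar E}$ is a tensor product of minuscule representations, one for each simple factor of $\mathfrak s_{\bar E}$, all factors being classical. Let $t\in\operatorname{GL}(W)$ be free of odd prime order $p$ and normalise $\mathfrak s$. Put $h=[E(\zeta_p):E]$.*

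1. *If $\mathfrak s$ preserves a symplectic form and $r/h$ is odd, then $\mathfrak s=\mathfrak{sp}(W)$.*
2. *If $r=h$ is odd, then $\mathfrak s=\mathfrak{sl}(W)$.*

*Proof.* A finite-order automorphism of $\mathfrak s_{\bar E}$ stabilises a Cartan subalgebra [BM]. So $t$ normalises one and permutes its weight spaces in $W_{\bar E}$. By $(*)$, $t$ centralises it. Thus the centraliser $\mathfrak s^t$ has full rank, and a Cartan subalgebra $\mathfrak t$ of $\mathfrak s^t$ defined over $E$ is a Cartan subalgebra of $\mathfrak s$.

Let $X$ be the set of weights of $\mathfrak t$ on $W_{\bar E}$. They have multiplicity one, so $|X|=r$. The group $\Gamma_E$ acts on the root system and preserves $X$. The eigenvalues of $t$ on the weight lines define a $\Gamma_E$-equivariant map
$$\chi:X\longrightarrow\mu_p\setminus\{1\}.$$

(1) Let $2^a$ be the exact power of $2$ dividing $r$, and hence $h$. Choose a finite Galois extension of $E$ that splits $\mathfrak t$ and contains $\zeta_p$. In its Galois group choose $w$ of 2-power order whose restriction to $E(\zeta_p)$ has order $2^a$. By the equivariance of $\chi$,
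$$\text{every cycle of }w\text{ on }X\text{ has length at least }2^a.\tag{2}$$

We first show that $\mathfrak s_{\bar E}$ is simple. Each tensor factor of $W_{\bar E}$ is self-dual with no zero weight, so has even dimension. An odd number of the factors are symplectic, so $w$ stabilises one of them. If there were more than one factor, we would get a $w$-equivariant decomposition $X=X_1\times X_2$ with both $|X_i|$ even. Then $2^a\nmid|X_i|$, so $w$ has a cycle of length dividing $2^{a-1}$ on each $X_i$. It then has one on $X$, contradicting (2).

By the table of minuscule representations (see [Lo, §2.3]), if $\mathfrak s\ne\mathfrak{sp}(W)$ there are two cases.

*Spin representations of $B_l$ with $l\ge5$, or half-spin representations of $D_l$ with $l\ge6$.* Here $r=2^a$ equals $2^l$ or $2^{l-1}$. By (2), $w$ has order at least $r$ on the $l$-dimensional $\mathbb Q$-span of $X$. As this order is a power of $2$, we get $l\ge r/2$. This is false.

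*The representation $\Lambda^j$ of $\mathfrak{sl}_{2j}$ with $j\ge3$ odd.* Here $X$ is the set of $j$-element subsets of $\{1,\dots,2j\}$. The element $w$ acts on the root system as $\pm\pi$, where $\pi\in S_{2j}$ has 2-power order. Take every second point in each nontrivial cycle of $\pi$, together with half of the fixed points of $\pi$. This is a $j$-element subset fixed by $w^2=\pi^2$. But $a=v_2\binom{2j}{j}$ is the number of ones in the binary expansion of $j$, so $a\ge2$. This contradicts (2).

(2) Every Galois orbit on $\mu_p\setminus\{1\}$ has $h=r$ elements, so $\chi$ is injective. Hence $\Gamma_E$ acts on $X$, and on the roots, through the cyclic group $C=\operatorname{Gal}(E(\zeta_p)/E)$ of order $r$.

On each root space, $t$ acts by a ratio of two distinct values of $\chi$, which is a primitive $p$-th root of unity. This scalar depends equivariantly on the root. Therefore $C$ acts freely on the roots.

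Fix a simple factor of $\mathfrak s_{\bar E}$. Since $r$ is odd, the table shows that it is $\mathfrak{sl}_b$ with $b\ge3$. Let $s$ be the size of its $C$-orbit; then $r\ge b^s$. Its stabiliser is cyclic of odd order $r/s$, so acts on the roots $e_i-e_j$ through $S_b$. Some root has an orbit of length at most $b$: this is clear for the trivial action, and otherwise we take $i,j$ in one cycle. Freeness gives $r/s\le b$. So $b^s\le r\le sb$, which forces $s=1$ and $b=r$. ∎

### Proof of Theorem C

The kernel of reduction modulo $\ell$ is a pro-$\ell$ group. So the given element lifts to a free element $t\in\rho_\ell(\Gamma_K)$ of order $p$. By Lemma 2.1, $t$ commutes with $F$. It also normalises the derived algebra $\mathfrak s$ of $\operatorname{Lie}(G_\ell)$.

Whenever $D=F$ is a field, put $d=[F:\mathbb Q]$ and $r=2g/d$. By (F1), the $V_\sigma$ are then pairwise non-isomorphic irreducible $G_\ell$-modules of dimension $r$. If $r\ge2$, (F2) shows that Proposition 3.1 applies for each $\lambda\mid\ell$. We take $E=F_\lambda$, take $W$ to be the $\lambda$-component of $V_\ell$, and use the $E$-span of the image of $\mathfrak s$.

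**Part 1.** We proceed in three steps.

*One embedding.* For $\lambda\mid\ell$ put $d_\lambda=[F_\lambda:\mathbb Q_\ell]$ and $h_\lambda=[F_\lambda(\zeta_p):F_\lambda]$. Since $t$ is free, $h_\lambda\mid r$. Also $f\mid h_\lambda d_\lambda$. As
$$\frac{2g}{f}=\sum_{\lambda\mid\ell}\frac r{h_\lambda}\cdot\frac{h_\lambda d_\lambda}{f}$$
is odd, some $r/h_\lambda$ is odd. Let $G_\sigma\subseteq\operatorname{GSp}(V_\sigma)$ be the image of $G_\ell$ over $\bar{\mathbb Q}_\ell$. By Proposition 3.1(1), $G_\sigma=\operatorname{GSp}(V_\sigma)$ for at least one $\sigma$.

*All embeddings.* We use Serre's argument for independence of the rank. The characteristic polynomials of elements of $G_\sigma$ form a closed subvariety $Z_\sigma\subset\mathbb A^{r-1}\times\mathbb G_m$. It is the image of a subtorus of the diagonal torus under a finite map. So it is defined over $\mathbb Q$ and has dimension $\operatorname{rank}G_\sigma$.

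Take a finite extension of $K$ whose Galois image lies in $G_\ell$. At almost all its places $v$, Frobenius has characteristic polynomial $\sigma(P_v)$ on $V_\sigma$, where $P_v\in F[x]$ does not depend on $\sigma$ [Ri, Chapter II]. By Chebotarev, $Z_\sigma$ is the smallest closed $\mathbb Q$-subvariety containing all the $P_v$. It is therefore independent of $\sigma$.

Thus every $G_\sigma$ has maximal rank in $\operatorname{GSp}(V_\sigma)$. A connected reductive subgroup of maximal rank is the connected centraliser of its centre [BdS]. The centre of $G_\sigma$ consists of scalars by irreducibility. Hence $G_\sigma=\operatorname{GSp}(V_\sigma)$ for all $\sigma$.

*The product.* The centre of $\operatorname{Lie}(G_\ell)$ lies in $(F\otimes\mathbb Q_\ell)\cap\mathfrak{gsp}(V_\ell)=\mathbb Q_\ell$. So the $V_\sigma$ are pairwise non-isomorphic as $\mathfrak s$-modules. Exactly one simple ideal of $\mathfrak s\otimes\bar{\mathbb Q}_\ell$ acts nontrivially on $V_\sigma$, and it is isomorphic to $\mathfrak{sp}_r$. Since $\mathfrak{sp}_r$ has only one irreducible representation of dimension $r$, different $\sigma$ give different ideals. Hence $\mathfrak s\otimes\bar{\mathbb Q}_\ell=\prod_\sigma\mathfrak{sp}(V_\sigma)$, and $G_\ell=(\operatorname{GSp}_F)_{\mathbb Q_\ell}$. As $\operatorname{MT}(A)\subseteq\operatorname{GSp}_F$, (F3) and (F4) give this equality for every $\ell$.

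**Part 2.** Now $\mathbb Q_\ell[t]\cong\mathbb Q_\ell(\zeta_p)$ is a cyclic field extension of $\mathbb Q_\ell$ of degree $2g<p$. It is the commutant of $t$. It contains $E=F\otimes\mathbb Q_\ell$, so $E$ and $F$ are fields.

If $D\ne F$, Lemma 2.1(2) gives $u\in D\cap\mathbb Q_\ell[t]$ of order $p$. Then $\mathbb Q[u]$ is a field of degree $p-1\ge2g$. So $A$ has CM and (F3) applies. If $D=F$ is totally real, part 1 applies. If $D=F$ and $r=1$, then $A$ again has CM. It remains to treat a CM field $D=F$ with $r>1$.

Fix a polarisation over $K$. The multiplier of $t$ is a $p$-th root of unity in $\mathbb Q_\ell$, hence is $1$. So the adjoint involution sends $t$ to $t^{-1}$, and is the unique element of order $2$ in $\operatorname{Gal}(\mathbb Q_\ell[t]/\mathbb Q_\ell)$. It induces complex conjugation on $F$, so it does not fix $E$. Therefore $r=[E(\zeta_p):E]$ is odd. By Proposition 3.1(2), $\mathfrak s\otimes\bar{\mathbb Q}_\ell$ maps onto each $\mathfrak{sl}(V_\sigma)$.

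Suppose $\phi:V_\sigma\to V_{\sigma'}$ is an isomorphism of $\mathfrak s$-modules. By Schur's lemma, $t\phi t^{-1}=c\phi$ with $c^p=1$. Since $\zeta_p\notin E$, we have $\det_E t=1$. Taking determinants gives $c^r=1$, so $c=1$. Thus $t$ has the same eigenvalues on $V_\sigma$ and $V_{\sigma'}$. Its eigenvalues on $V_\ell$ are distinct, so $\sigma=\sigma'$.

The algebra $\mathfrak{sl}_r$ has only two irreducible representations of dimension $r$. So $\mathfrak s\otimes\bar{\mathbb Q}_\ell$ has at least $d/2$ simple ideals isomorphic to $\mathfrak{sl}_r$. On the other hand, the derived group of $\operatorname{MT}(A)$ commutes with $F$ and preserves the polarisation, so it lies in a form of $\operatorname{SL}_r^{d/2}$. Hence $G_\ell$ and $\operatorname{MT}(A)_{\mathbb Q_\ell}$ have the same derived group. Now apply (F3) and (F4). ∎

## 4. Endomorphisms

**Lemma 4.1** (cf. [G2, §2]). *Let $\bar\tau$ have odd prime order $p$ and lie in an inertia subgroup of $\operatorname{Gal}(M/K)$ at $v\nmid2$. Assume that $\bar\tau$ fixes no nonzero point of $A[2]$, or that $p=2g+1$. Then $p-1\mid2g$, and $\bar\tau$ has a lift $\tau\in\Gamma_K$ such that, for every $\ell\nmid pNv$, the element $\rho_\ell(\tau)$ has order $p$ and characteristic polynomial $\Phi_p^{2g/(p-1)}$. In particular $p\in S$.*

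*Proof.* Choose a lift $\tau$ in an inertia group at $v$ that topologically generates a pro-$p$ group. For $\ell\ne p$, the element $\rho_\ell(\tau)$ has the same finite order as its reduction modulo $\ell$. So $\rho_2(\tau)$ has order $p$.

For $\ell\nmid Nv$, the characteristic polynomial of $\rho_\ell(\tau)$ lies in $\mathbb Z[x]$ and is independent of $\ell$ [SGA7, Exposé IX, Théorème 4.3]. It is therefore $\Phi_p^a(x-1)^b$ with $a\ge1$. Either hypothesis forces $b=0$. Since $\Phi_p(1)=p$ is odd, $\bar\tau$ fixes no nonzero point of $A[2]$. ∎

This shows that $k$ is an integer. For the rest of this section assume the hypotheses of Theorem B. For each $p\in S$ fix an element $\tau_p$ as in Lemma 4.1. Auxiliary primes $\ell$ are taken to satisfy the condition of that lemma for every $p\in S$; the prime $2$ does so. Since $k$ is odd, we can fix $p_0\in S$ with $2g/(p_0-1)$ odd.

**Lemma 4.2.** *For every Galois extension $K'/K$, the centre of $\operatorname{End}^0_{K'}(A)$ is a field.*

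*Proof.* This is clear if $A$ is absolutely simple, so let $k=1$. Let $\varepsilon$ be a nonzero central idempotent. By Lemma 2.1, $\varepsilon V_\ell$ is stable under every $\tau_p$. Its dimension is independent of $\ell$. If $\ell$ is a primitive root modulo $p$, then $\Phi_p$ is irreducible over $\mathbb Q_\ell$, so this dimension is divisible by $p-1$. It is therefore divisible by $e=2g$, and $\varepsilon=1$. ∎

In particular $F$ is a field. Define $d,m,r$ by
$$d=[F:\mathbb Q],\qquad m^2=[D:F],\qquad 2g=dmr.$$
For $p\in S$ put
$$F_p=F\cap\mathbb Q(\zeta_p),\qquad d_p=[F_p:\mathbb Q],\qquad h_p=[F(\zeta_p):F]=\frac{p-1}{d_p}.$$

**Lemma 4.3.** *The number $r$ is an integer, and each $h_p$ divides $m$ or $r$.*

*Proof.* The extension $F(\zeta_p)/F$ is cyclic. By Chebotarev, there is a place $\lambda$ of $F$, above an auxiliary prime $\ell$, which is inert in this extension and at which $D$ splits. Write the $\lambda$-component of $V_\ell$ as $U\otimes_{F_\lambda}W$, where $D\otimes_FF_\lambda=\operatorname{End}(U)$. Then $\dim U=m$ and $\dim W=r$.

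The element $t=\rho_\ell(\tau_p)$ is $F_\lambda$-linear and normalises $\operatorname{End}(U)$. By Skolem–Noether, $t=a\otimes b$. Since $t^p=1$, we have $a^p=c$ and $b^p=c^{-1}$ for some $c\in F_\lambda^\times$.

Suppose $c$ is not a $p$-th power. Then $x^p-c$ is irreducible, so all its roots are eigenvalues of $a$. The inverse of any eigenvalue of $b$ is such a root. So $t$ has eigenvalue $1$, a contradiction.

We may therefore rescale so that $a^p=b^p=1$. As $t$ is free, one of $a,b$ does not have eigenvalue $1$. Its characteristic polynomial is a product of irreducible factors of $\Phi_p$ over $F_\lambda$, and these all have degree $h_p$. ∎

**Lemma 4.4.** *$\Gamma_M$ acts trivially on $F$. If $m$ is odd, it acts trivially on $D$.*

*Proof.* The group $\rho_2(\Gamma_M)$ is pro-2. So the image $N$ of $\Gamma_M$ in $\operatorname{Aut}(D)$ is a finite 2-group.

Suppose $N$ acts nontrivially on $F$. Then some $\gamma\in\Gamma_M$ acts on $F$ with order $2$. Let $\mathcal O$ be the ring of integers of a finite extension of $\mathbb Q_2$ containing $\zeta_{p_0}$ and all conjugates of $F$, and let $\mathfrak m$ be its maximal ideal. Put $T=T_2A\otimes\mathcal O$ and $T_\sigma=T\cap V_\sigma$. Each $T_\sigma$ is saturated in $T$ and stable under $\tau_{p_0}$, and $\gamma T_\sigma=T_{\sigma\gamma}$.

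Since $\gamma$ acts trivially on $T/\mathfrak mT$, the subspaces $T_\sigma/\mathfrak mT_\sigma$ and $T_{\sigma\gamma}/\mathfrak mT_{\sigma\gamma}$ coincide. The $p_0$-th roots of unity are distinct modulo $\mathfrak m$. So $\tau_{p_0}$ has the same characteristic polynomial on $V_\sigma$ and $V_{\sigma\gamma}$. The involution $\sigma\mapsto\sigma\gamma$ has no fixed points, so the characteristic polynomial of $\rho_2(\tau_{p_0})$ is a square. But it is an odd power of $\Phi_{p_0}$. This proves the first assertion.

Now let $m$ be odd, and suppose $N\ne1$. By Skolem–Noether, $N$ consists of inner automorphisms. Choose a central element of order $2$ in $N$. It is conjugation by some $u\in D^\times\setminus F$ with $u^2=c\in F^\times$. Reduced norms show that $c^m$, and hence $c$, is a square in $F$. So we may assume $u^2=1$. The reduced trace of $u$ is then a sum of $m$ signs, so it is nonzero.

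By centrality, each $\nu\in N$ sends $u$ to an $F$-multiple of itself. Since $\nu$ preserves reduced traces, $\nu(u)=u$. Thus $u$ lies in $D^N=\operatorname{End}_M^0(A)$. It is central there, because conjugation by $u$ belongs to $N$. Lemma 4.2 gives $u=\pm1$, a contradiction. ∎

### Proof of Theorem B

Put $d'=\operatorname{lcm}_{p\in S}d_p$. By Lemma 4.3, $e=\operatorname{lcm}(d_ph_p)$ divides $d'\operatorname{lcm}(m,r)$. Since $ke=dmr$, we obtain
$$\frac d{d'}\,\gcd(m,r)\ \Big|\ k.\tag{3}$$
The compositum $F'$ of the fields $F_p$ has degree $\prod d_p$ and lies in $F\cap\mathbb Q(\zeta_n)$. So (3) shows that $[F:F']$ and $[F:F\cap\mathbb Q(\zeta_n)]$ divide $k$. As $k$ is odd, (3) also shows that $\gcd(m,r)$ is odd and that at most one $d_p$ is even.

**Case 1: $F$ is totally real.** We claim that $m=1$.

If $A$ is absolutely simple, Albert's classification gives $m\le2$. Also $H_1(A(\mathbb C),\mathbb Q)$ is a vector space over the division algebra $D$, so $m\mid r$. Since $\gcd(m,r)$ is odd, $m=1$.

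Suppose instead that $k=1$. Every $h_p$ is even, so exactly one of $m,r$ is even, and every $h_p$ divides that one. Hence $dmr=e$ divides $dm$ or $dr$, so $r=1$ or $m=1$. If $r=1$, then $D$ contains a commutative semisimple subalgebra of dimension $2g$. Then $A$ has CM and $F$ is a CM field, a contradiction. This proves the claim.

Thus $D=F$, and Lemma 4.4 gives $L\subseteq M$. Choose an auxiliary prime $\ell$ that is a primitive root modulo $p_0$. Theorem C(1), applied to the image of $\tau_{p_0}$, shows that $A$ has maximal monodromy. So (a) holds.

**Case 2: $F$ is a CM field.** Since $[F:F']$ is odd, $F'$ is not totally real. So some $F_p$ is a CM field. For this $p$, the number $h_p$ is odd, $d_p$ is even, and
$$v_2(d)=v_2(d_p)=v_2(p-1).$$
For any other $q\in S$, the degree $d_q$ is odd, and therefore
$$1\le v_2(q-1)=v_2(h_q)\le v_2(mr)<v_2(2g).\tag{4}$$
It follows that $p_0=p$. Hence $v_2(2g)=v_2(d)$ and $mr$ is odd. Then (4) is impossible, so $S=\{p\}$. Lemma 4.4 gives $L\subseteq M$.

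The field $F_p$ acts $M$-linearly on $\operatorname{Lie}(A_M)$. Let $n_\sigma$ be the multiplicity of $\sigma:F_p\to\mathbb C$ in this action. For $x\in F_p$, the trace $\sum n_\sigma\sigma(x)$ lies in $M\cap\mathbb Q(\zeta_p)$. If this field were totally real, linear independence of embeddings would give $n_\sigma=n_{\bar\sigma}$. But $n_\sigma+n_{\bar\sigma}=2g/d_p$ is odd. So $M\cap\mathbb Q(\zeta_p)$ is not totally real.

Finally let $k=1$. Then $F=F_p$ and $h_p=mr$, so Lemma 4.3 gives $m=1$ or $r=1$. In the first case $D=F$. In the second, $A$ has CM. A simple CM abelian variety in characteristic $0$ has commutative endomorphism algebra, so $D\cong\operatorname{Mat}_m(F)$ with $m=h_p$. The Mumford–Tate conjecture follows from Theorem C(2), with $\ell$ a primitive root modulo $p$. ∎

## 5. Proof of Theorem A

Suppose $M/K$ were unramified at all finite places not above $2$. It has odd degree, so it would lie in the ray class field of modulus $\prod_{v\mid2}v$. The degree of that field divides the integer in (1), a contradiction.

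So Lemma 4.1 gives $p\in S$, and $k=1$. Any other $q\in S$ would divide $[M:K]$, so $S=\{p\}$. Theorem B applies and proves part 3. It also gives $L\subseteq M$. The element $\tau_p$ generates $\operatorname{Gal}(M/K)$ and fixes $F$ by Lemma 2.1. Hence $L=K$ whenever $D=F$.

**Part 1.** The degrees $[M:K]$ and $[K(\zeta_p):K]$ are coprime. So $M\cap\mathbb Q(\zeta_p)=K\cap\mathbb Q(\zeta_p)$, which is totally real. We are therefore in case (a) of Theorem B.

**Part 2.** Suppose $D$ is not a proper subfield of $E=\mathbb Q(\zeta_p)$. We first show that $E$ embeds in $\operatorname{End}_K^0(A)$. If $D=E$, this holds because $L=K$. Otherwise $D\ne F$, and Lemma 2.1(2) gives an element of order $p$ in $D^{\tau_p}=\operatorname{End}_K^0(A)$. This algebra is commutative, since $\rho_2(\tau_p)$ has distinct eigenvalues. By Lemma 4.2 it is a field, so it contains $E$.

The space $\operatorname{Lie}(A)$ has dimension $2g$ over $\mathbb Q$, so it is a line over $E$. Thus $K$ acts on it through an embedding $K\hookrightarrow E$, which we regard as an inclusion. The CM type is induced from $K$. Hence $A_{\bar K}$ is isogenous to the $g$-th power of an elliptic curve with CM by $K$, and $D\cong\operatorname{Mat}_g(K)$.

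By the theory of complex multiplication [ST, §7], there is a homomorphism $\epsilon:\mathbb A_K^\times\to E^\times$ with open kernel such that
$$\epsilon(x)=x\quad(x\in K^\times),\qquad\rho_2(a)=\epsilon(a)\,a_2^{-1}\quad(a\in\mathbb A_K^\times).$$
Here $\rho_2$ is viewed as a character of the idèles, and $a_2\in(K\otimes\mathbb Q_2)^\times$ is the component above $2$. On unit idèles, $\epsilon$ takes values in the group $\mu_{2p}$ of roots of unity of $E$.

*The prime $2$ splits in $K$.* Otherwise it is inert, and there is a unit idèle $a$ of order $3$ supported above $2$. Since $3\nmid2p$, we have $\epsilon(a)=1$, so $\rho_2(a)$ has order $3$. But $\rho_2(\Gamma_K)$ has a normal pro-2 subgroup of index $p$, a contradiction.

*A prime $\mathfrak p\mid2$ of $K$ is principal.* Let $a$ be an idèle that is a uniformiser at $\mathfrak p$ and $1$ elsewhere, and put $\alpha=\epsilon(a)$. Choose $h\ge1$ and $x\in K^\times$ with $\mathfrak p^h=(x)$. Then $\alpha^h/x\in\mu_{2p}$. So $\alpha$ generates $\mathfrak p\mathcal O_E$, and $N_{E/K}(\alpha)$ generates $\mathfrak p^g$.

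Also, $s(\alpha)/\alpha$ is a root of unity in $E$ for every $s\in\operatorname{Gal}(E/K)$. So $\alpha^{2p}$ lies in $K$ and generates $\mathfrak p^{2p}$. Since $g=(p-1)/2$ is odd, $\gcd(g,2p)=1$, and $\mathfrak p$ is principal.

Thus $\mathcal O_K$ has an element of norm $2$. That is, $y^2+pz^2=8$ has an integer solution. This forces $p=7$.

*Existence.* Let $K=\mathbb Q(\sqrt{-7})$. The curve
$$C:\ y^2=x(x^2+21x+112)$$
has $j$-invariant $-3375$, so it has CM by $\mathcal O_K$, defined over $K$. The quadratic factor has discriminant $-7$, so $C[2]\subset C(K)$.

The ring $\mathbb Z[\zeta_7]$ is free of rank $3$ over $\mathcal O_K$, so it embeds in $\operatorname{End}_K(C^3)$. Given a character $\chi:\Gamma_K\to\mu_7\subset\operatorname{Aut}_K(C^3)$ of order $7$, let $A$ be the twist of $C^3$ by $\chi$. Galois acts on $A[2]$ through $\chi$. The group $\mu_7$ acts faithfully on $C^3[2]$, because $1-\zeta_7$ has odd degree. Hence $K(A[2])$ is the field cut out by $\chi$, and $D\cong\operatorname{Mat}_3(K)$. ∎

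## 6. Sharpness of Theorem B

**Proposition 6.1.** *Let $p=2g+1\ge5$ be prime. Let $B$ be a subfield of $\mathbb Q(\zeta_p)$, or let $B=\operatorname{Mat}_m(B_0)$ for a CM subfield $B_0$ of index $m$. Then there is a $g$-dimensional abelian variety over some number field $K$ with $D\cong B$, such that $M/K$ has degree $p$ and is ramified at a finite place not above $2$.*

*Proof.* First let $B=\operatorname{Mat}_m(B_0)$, allowing $m=1$. Let $s$ generate $\operatorname{Gal}(B_0/\mathbb Q)$, of order $2c$. The CM type $\{1,s,\dots,s^{c-1}\}$ has trivial stabiliser, so it is primitive. Inducing it to $\mathbb Q(\zeta_p)$ gives an abelian variety with an action of $\mathbb Z[\zeta_p]$ and endomorphism algebra $B$.

Choose a number field $K_0$ over which this variety, its endomorphisms and its 2-torsion are defined. Twist as in §5 by a character of order $p$ ramified at some $v\nmid2$. This gives the required variety.

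Now let $B$ be a proper subfield of $\mathbb Q(\zeta_p)$. Let $A_0/K_0$ be the variety just constructed for $m=1$, and fix a polarisation on it. Consider the fine moduli scheme over $K_0$ of polarised abelian varieties $A$ with a compatible $\mathcal O_B$-action and an isomorphism $A[4]\cong A_0[4]$. Let $Y$ be the connected component containing the rational point $A_0$. It is smooth and geometrically connected.

By Shimura [Sh, Theorem 5], the generic member of such a family has endomorphism algebra $B$ in each of these cases:

- $B$ is totally real;
- $B$ is CM, $2g/[B:\mathbb Q]\ge3$, and the signature is indefinite at some place.

One of them applies here. Indeed, a proper CM subfield has odd index at least $3$, and an everywhere definite signature would mean that the primitive CM type of $A_0$ is induced from $B$.

Choose an étale map $\phi:U\to\mathbb A^N$ on a neighbourhood $U\subseteq Y$ of $A_0$. For $x\in\mathbb A^N(K_0)$ outside a thin set, $\phi^{-1}(x)$ is a single closed point $y$, and the fibre $A_y$ has the same geometric endomorphism algebra as the generic fibre. This is Hilbert irreducibility together with the specialisation argument of Serre and Noot [No, §1].

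The complement of a thin set is $v$-adically dense [Se, Chapter 3]. So we may take $x$ in the nonempty open set $\phi(U(K_{0,v}))$. Then $K=K_0(y)$ has a place with completion $K_{0,v}$. Since $A_y[2]\cong A_0[2]$ over $K$, the extension $K(A_y[2])/K$ has degree $p$ and is ramified at that place. ∎
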